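\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Monotone solutions of a $p$-Laplacian Neumann problem]{Existence and exact multiplicity of monotone solutions for a $p$-Laplacian supercritical Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonconstant, positive, radially nondecreasing solutions of $-\Delta_pu+u^{p-1}=g(u)$ in a ball of $\mathbb R^N$, under Neumann boundary conditions. For all $p>1$ and for continuous $g$ of arbitrary growth, we show that existence is governed by a critical radius. For $p\ge2$ we prove uniqueness in every dimension, for a class of nonlinearities containing all the powers $u^{q-1}$, $q>p$. For $1<p<2$ and $g(u)=u^{q-1}$ there is a sharp threshold in $q$. Large balls then carry exactly two solutions if $p+q\ge3$, while they may carry arbitrarily many if $p+q<3$.
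\end{abstract}

\maketitle

\section{Introduction}

Given $p>1$ and $R>0$, we study the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu+u^{p-1}=g(u)&\text{in }B_R,\\
u>0&\text{in }B_R,\\
\partial_\nu u=0&\text{on }\partial B_R,
\end{cases}
\end{equation}
in the ball $B_R\subset\mathbb R^N$, $N\ge1$. The growth of $g$ is unrestricted, the model being $g(u)=u^{q-1}$ with any $q>p$. We call \emph{monotone solution} a weak solution which is radial, nonconstant and nondecreasing in $r=|x|$. Our aim is to decide when such solutions exist and how many there are.

For $p=2$, monotone solutions were obtained by Bonheure, Noris and Weth \cite{BNW}, who worked in the cone introduced by Serra and Tilli \cite{ST}; see \cite{BGT} for a bifurcation approach. Colasuonno and Noris \cite[Theorem 1.1]{CN} treated $p>2$. Boscaggin, Colasuonno and Noris \cite{BCN} then used a shooting method, for all $p>1$, to find monotone and oscillating solutions when $g(s)-s^{p-1}$ is of class $C^1$ and has a single positive zero. For the model with $1<p<2$, two monotone solutions are known to exist if $R$ is large \cite{BCN} or if $q$ is large \cite{CNV}; see also \cite{CNS}.

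Less is known about the exact number. When $N=1$ this is a question about a period function. For the model it was settled in \cite{Y,BDL} for $p=2$, in \cite{DGM} for $p>2$, and very recently in \cite{GMN,LLT} for $p<2$, where the period has exactly one critical point. When $N\ge2$ there is no first integral. The uniqueness results we are aware of concern least energy monotone solutions for $p=2$ and large values of a parameter \cite{BGNT,BCaN}.

Set $f(s):=g(s)-s^{p-1}$ and $\phi_p(s):=|s|^{p-2}s$. Let $\lambda_2$ be the first nonzero radial Neumann eigenvalue of $-\Delta_p$ in the unit ball. We assume that
\begin{itemize}
\item[$(H_1)$] $g\in C([0,\infty))$ and $\liminf_{s\to0^+}g(s)/s^{p-1}>-\infty$;
\item[$(H_2)$] there is $u_0>0$ such that $(s-u_0)f(s)>0$ for $s\ne u_0$ close to $u_0$.
\end{itemize}
Let $u_-\in[0,u_0)$ and $u_+\in(u_0,\infty]$ be the zeros of $f$ adjacent to $u_0$, with $u_+=\infty$ if there is no zero beyond $u_0$. The zero $u_-$ exists because $f(0)\ge0$.

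\begin{theorem}\label{thm:ex}
Let $p>1$ and assume $(H_1)$--$(H_2)$. There is $R_*\in[0,\infty)$ such that \eqref{P} has a monotone solution with values in $[u_-,u_+]$ for every $R>R_*$, and for no $R<R_*$. Moreover,
\[
R_*\le\Big(\frac{\lambda_2}{\ell}\Big)^{1/p}\quad\text{whenever}\quad \ell:=\liminf_{s\to u_0}\frac{f(s)}{\phi_p(s-u_0)}\in(0,\infty].
\]
Different constants $u_0$ satisfying $(H_2)$ give different solutions.
\end{theorem}

If $p>2$ and $f'(u_0)>0$, then $\ell=\infty$ and $R_*=0$. Thus Theorem \ref{thm:ex} contains \cite[Theorem 1.1]{CN}, without differentiability of $g$ and without any condition at infinity.

Our main result is that for $p\ge2$ this solution is unique, under a structural condition on $\Gamma(s):=g(s)/s^{p-1}$:
\begin{itemize}
\item[$(H_3)$] $g\in C^3((0,\infty))$, $\Gamma'>0$, and $\chi:=(s^2\Gamma'(s))^{-p/(2p-1)}$ is a nonincreasing, strictly convex function of $s^p$.
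\end{itemize}

\begin{theorem}\label{thm:un}
Let $N\ge1$ and assume $(H_1)$--$(H_3)$.
\begin{itemize}
\item[(i)] If $p>2$, then \eqref{P} has exactly one monotone solution for every $R>0$.
\item[(ii)] If $p=2$, then \eqref{P} has exactly one monotone solution when $f'(u_0)>\lambda_2R^{-2}$, and none otherwise.
\end{itemize}
In particular, this holds for $g(u)=u^{q-1}$ and every $q>p$.
\end{theorem}

So, for the model, the monotone solutions of \cite{BNW,CN,BCN} coincide, and the condition $q>2+\lambda_2R^{-2}$ of \cite{BNW} is also necessary. For $g\in C^3$, hypothesis $(H_3)$ holds whenever $s^2\Gamma'(s)$ is positive, strictly increasing and log-concave. Examples are $s^{q-1}$, $s^{q-1}e^s$, $s^{p-1}\log(1+s)$ and, for $p=2$, $c(e^s-1)$ with $0<c<1$. The last one is the Keller--Segel equation $-\Delta v+v=ce^{v-c}$, written for $u=v-c$.

We now turn to the model with $1<p<2$, the range whose difficulties are discussed in \cite[Appendix A]{CN}. We write $p'=p/(p-1)$.

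\begin{theorem}\label{thm:th}
Let $1<p<2$, $R>0$ and $g(u)=u^{q-1}$. There is a finite exponent $q_*>p+p'N^{1/(p-1)}R^{-p'}$ such that \eqref{P} has no monotone solution for $p<q<q_*$, at least one for $q=q_*$, and at least two for $q>q_*$.
\end{theorem}

For $N=1$, the results of \cite{GMN,LLT} show that there are never more than two monotone solutions. In view of Theorem \ref{thm:un}, one would expect the same in every dimension. This turns out to be false.

\begin{theorem}\label{thm:big}
Let $1<p<2$ and $g(u)=u^{q-1}$, with $q>p$.
\begin{itemize}
\item[(i)] If $N\ge2$ and $p+q\ge3$, then \eqref{P} has exactly two monotone solutions for all sufficiently large $R$.
\item[(ii)] Let $N\in\{3,4,5\}$, $p_c:=2N/(N+2)$ and $p_c<q<3-p_c$. For every $k\in\mathbb N$ there is $\delta>0$ such that, if $p_c<p<p_c+\delta$, then \eqref{P} has at least $2k$ monotone solutions for all sufficiently large $R$.
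\end{itemize}
\end{theorem}

Part (i) covers every $q>p$ when $p\ge3/2$, and by (ii) the constant $3$ cannot be lowered. We do not know whether the bound of two solutions in (i) holds for all radii. In particular, for $p<2$ and $N\ge2$ the exact number in the unit ball remains open when $q\ge q_*$.

All our proofs rely on the radial equation, as in \cite{BCN}. In Theorem \ref{thm:ex} the Cauchy problem may have many solutions, and we use a connectedness property of Kneser type. For Theorem \ref{thm:un} we pass to the unknown $Z=(u'/u)^{p-1}$. A monotone solution becomes a positive solution of a Dirichlet problem, and we exhibit an explicit positive supersolution of its linearization. Hypothesis $(H_3)$ is in the spirit of Schaaf's condition for period functions \cite{S}. The test function in Lemma \ref{lem:right} comes from the study of Dirichlet problems, see \cite{OS}. The mechanism behind Theorem \ref{thm:big}(ii) was discovered by Bam\'on, Flores and del Pino \cite{BFD}, who found many ground states of the Laplacian with a slightly subcritical power plus a supercritical one. Here the two powers are the first two Taylor terms of $f$ at $u=1$. The counting argument is modelled on \cite{MTW}.

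Theorems \ref{thm:ex}, \ref{thm:un} and \ref{thm:th} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, respectively. The two parts of Theorem \ref{thm:big} occupy Sections \ref{sec5} and \ref{sec6}.

\section{Existence of a monotone solution}\label{sec2}

Throughout the paper, $n:=N-1$, $\alpha:=1/(p-1)=p'-1$ and $P:=\phi_p(u')$. Radial nondecreasing functions of $W^{1,p}(B_R)$ are bounded. Hence such a function solves the Neumann problem weakly if and only if it belongs to $C^1([0,R])$, $u'(R)=0$, and
\begin{equation}\label{ode}
r^nP(r)=-\int_0^rs^nf(u(s))\,ds.
\end{equation}
For a monotone solution with values in $[u_-,u_+]$, the function $f(u)$ has zero mean and is not identically zero. Therefore
\begin{equation}\label{cross}
u(0)<u_0<u(R).
\end{equation}

Assume $(H_1)$--$(H_2)$, fix $R$, and let $M:=\max_{[u_-,u_0]}|f|$. Put $L:=u_+$ if $u_+<\infty$, and $L:=u_0+1+R(MR)^\alpha$ otherwise. Let $\hat f$ be the continuous function equal to $f$ in $[u_-,L]$ and constant on either side of this interval. Define
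\[
(Tu)(r):=-\int_0^r\phi_{p'}\Big(s^{-n}\int_0^s\tau^n\hat f(u(\tau))\,d\tau\Big)ds
\]
and, for $u_-\le d\le u_0$,
\[
\mathcal S_d:=\{u\in C([0,R]):\ u=u(0)+Tu,\ \ u_--1\le u(0)\le d\}.
\]
The map $T$ is continuous, and its range is relatively compact in $C^1([0,R])$. So $\mathcal S_d$ is compact, and its $C^0$ and $C^1$ topologies agree. By Schauder's theorem, every value in $[u_--1,d]$ occurs as $u(0)$.

\begin{lemma}\label{lem:bound}
Let $u\in\mathcal S_{u_0}$ be nondecreasing and nonconstant. Then $u(0)\ge u_-$, $u(0)>0$, and $u\le u_0+R(M_uR)^\alpha$, where $M_u:=\max_{[u(0),u_0]}|\hat f|$.
\end{lemma}

\begin{proof}
If $u(0)<u_-$, then $u$ is constant, since $\hat f=0$ below $u_-$. If $u(0)=0$, then $u_-=0$, and $(H_1)$ gives $-\hat f(s)\le Cs^{p-1}$ for $s\ge0$. Hence $P\le Cru^{p-1}$, so $u'\le C'u$ and $u\equiv0$. Finally, $-\hat f(u)\le M_u$ gives $P\le M_ur$, which proves the upper bound.
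\end{proof}

\begin{lemma}\label{lem:conn}
The set $\mathcal S_d$ is connected.
\end{lemma}

\begin{proof}
We use Tonelli's approximations $(T_\varepsilon u)(r):=(Tu)((r-\varepsilon)^+)$, which satisfy $\|T_\varepsilon u-Tu\|_\infty\le C\varepsilon$ for all $u$. The map $\mathrm{Id}-T_\varepsilon$ preserves the value at $0$. It is a homeomorphism of $C([0,R])$, because it can be inverted step by step on intervals of length $\varepsilon$.

Given $u_1,u_2\in\mathcal S_d$, take the preimage of the segment joining $(\mathrm{Id}-T_\varepsilon)u_1$ and $(\mathrm{Id}-T_\varepsilon)u_2$. This is a path from $u_1$ to $u_2$ along which $u(0)\in[u_--1,d]$ and $\|u-u(0)-Tu\|_\infty\le2C\varepsilon$. By the compactness of $T$, for small $\varepsilon$ the path lies in any prescribed neighborhood of $\mathcal S_d$. Hence $\mathcal S_d$ cannot be split into two disjoint nonempty compact sets.
\end{proof}

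\begin{lemma}\label{lem:turn}
Suppose that, for some $d<u_0$, an element of $\mathcal S_d$ fails to be nondecreasing. Then \eqref{P} has a monotone solution with values in $[u_-,u_+]$.
\end{lemma}

\begin{proof}
The elements that are not nondecreasing form a nonempty open subset of $\mathcal S_d$, which does not contain the constant $u_-$. By Lemma \ref{lem:conn}, a sequence $(u_j)$ of such elements converges to a nondecreasing $u\in\mathcal S_d$.

Let $[0,\rho_j]$ be the largest initial interval on which $u_j$ is nondecreasing. Then $u_j'(\rho_j)=0$, and $\hat f(u_j)>0$ at points arbitrarily close to $\rho_j$. Hence $u_0\le u_j(\rho_j)\le u_+$. In the limit we find $\rho\le R$ with $u'(\rho)=0$ and $u_0\le u(\rho)\le u_+$. In particular, $u$ is nonconstant. On $[\rho,R]$ we have $\hat f(u)\ge0$ and $P\ge0$, so $P\equiv0$ there. Thus $u'(R)=0$ and $u(R)\le u_+$. By Lemma \ref{lem:bound}, $u$ is positive and $\hat f(u)=f(u)$.
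\end{proof}

\begin{lemma}\label{lem:hyp}
The hypothesis of Lemma \ref{lem:turn} holds if $R$ is large enough, and also if $\ell>\lambda_2R^{-p}$.
\end{lemma}

\begin{proof}
\emph{Case $R$ large.} Let $F(s):=\int_{u_0}^s\hat f\ge0$ and $E:=|u'|^p/p'+F(u)$. Then
\begin{equation}\label{energy}
-\frac{np'}{r}E\le E'=-\frac nr|u'|^p\le0.
\end{equation}
Set $e_0:=\frac12\min\{F(u_-),F(\min\{u_+,u_0+1\})\}$, which does not depend on $R$. The constants $u_-$ and $u_0$ have energies $F(u_-)$ and $0$. By Lemma \ref{lem:conn}, some $u\in\mathcal S_{u_0}$ has $E(R/2)=e_0$, and necessarily $u(0)<u_0$. For $r\ge R/2$, $u$ takes values in $J:=\{F\le e_0\}$, a compact subinterval of $(u_-,u_+)$ independent of $R$.

Suppose that these functions are nondecreasing along a sequence $R\to\infty$. Then a subsequence of $u(R/2+\cdot)$ converges to a nondecreasing solution $U:[0,\infty)\to J$ of $-(\phi_p(U'))'=f(U)$ with energy $e_0$. Its limit at infinity is a zero of $f$ in $J$ at which $F=e_0$. No such point exists.

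\emph{Case $\ell>\lambda:=\lambda_2R^{-p}$.} Fix $\ell'\in(\lambda,\ell)$. Let $u\in\mathcal S_d$ have $u(0)=d$, with $d<u_0$ close to $u_0$, and suppose that $u$ is nondecreasing. By Lemma \ref{lem:bound}, $v:=u-u_0$ is uniformly small, so that
\[
-(r^n\phi_p(v'))'=r^nc(r)\phi_p(v)\quad\text{with }c\ge\ell'.
\]
Also, $v'>0$ for $r>0$ as long as $v\le0$. The radial Neumann eigenfunction $\psi$ corresponding to $\lambda$ has exactly one zero $r_1\in(0,R)$, see \cite[Theorem 1]{RW}. Let $J:=(0,r_1)$ if $v(r_1)\le0$, and $J:=(r_1,R)$ otherwise, so that $v\neq0$ in $J$.

We test the equation on $J$ with $|\psi|^p/\phi_p(v_\varepsilon)$, where $v_\varepsilon:=v+\varepsilon\operatorname{sgn}v$. We use Picone's inequality $\phi_p(v_\varepsilon')(|\psi|^p/\phi_p(v_\varepsilon))'\le|\psi'|^p$, and $v'(R)\ge0$ for the boundary term. Letting $\varepsilon\to0$ gives
\[
\ell'\int_Jr^n|\psi|^p\,dr\le\int_Jr^n|\psi'|^p\,dr=\lambda\int_Jr^n|\psi|^p\,dr,
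\]
a contradiction.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:ex}]
Let $R_*$ be the infimum of the radii for which a monotone solution with values in $[u_-,u_+]$ exists. Lemmas \ref{lem:turn} and \ref{lem:hyp} show that $R_*$ is finite and give the stated bound.

Let $u$ be such a solution in $B_{R_1}$, and let $R>R_1$. If $u(R_1)=u_+$, the extension of $u$ by a constant is a solution in $B_R$. Otherwise $f(u(R_1))>0$ by \eqref{cross}. Moreover $u\le L$, by the estimate in Lemma \ref{lem:bound}. By Peano's theorem, $u$ extends to an element of $\mathcal S_{u(0)}$ on $[0,R]$, which decreases just after $R_1$. So Lemma \ref{lem:turn} gives a solution in $B_R$.

The last assertion follows from \eqref{cross}, since the intervals $(u_-,u_+)$ associated with different constants $u_0$ are disjoint.
\end{proof}

\section{The monotone solution is unique for $p\ge2$}\label{sec3}

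From now on $g\in C^1((0,\infty))$, $\Gamma'>0$ and $\Gamma(u_0)=1$. For $d\in(0,u_0)$, let $u_d$ solve \eqref{ode} with $u_d(0)=d$, and let $\rho(d)\in(0,\infty]$ be the first positive zero of $u_d'$.

\begin{lemma}\label{lem:shoot}
Let $p>1$. On $[0,\rho(d))$ the solution $u_d$ is unique, and $(u_d,P_d)$ is of class $C^1$ in $d$. The map $\rho:(0,u_0)\to(0,\infty]$ is continuous. It is finite if and only if $u_d$ reaches $u_0$, and then $u_d(\rho(d))>u_0$. The monotone solutions of \eqref{P} are exactly the functions $u_d$ with $\rho(d)=R$. For $g(u)=u^{q-1}$, the continuity is joint in $(d,p,q)$.
\end{lemma}

\begin{proof}
Near $r=0$ the equation reads
\[
u(r)=d+\int_0^rs^\alpha\Big(-\int_0^1\tau^nf(u(s\tau))\,d\tau\Big)^\alpha ds.
\]
The expression in parentheses is positive when $u$ is close to $d$, so the contraction principle and the implicit function theorem apply. For $r>0$ and $P>0$, the system $u'=P^\alpha$, $P'=-f(u)-nP/r$ is of class $C^1$. This gives uniqueness, smooth dependence and the lower semicontinuity of $\rho$.

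The function $r^nP$ increases while $u<u_0$, so $u$ must exceed $u_0$ before $u'$ vanishes. Once $u\ge u_0+\varepsilon$, we have $(r^nP)'\le-c_\varepsilon r^n$. Hence $\rho$ is finite in that case, and it is upper semicontinuous. Finally, by \eqref{cross} a monotone solution starts as some $u_d$. Since $P'(\rho(d))<0$, it must have $R=\rho(d)$.
\end{proof}

On $[0,\rho(d))$ we introduce $t:=\log u$, $Z:=(u'/u)^{p-1}$ and $h(t):=\Gamma(e^t)-1$. Then
\begin{equation}\label{Z}
t'=Z^\alpha,\qquad Z'=-h(t)-\frac nrZ-(p-1)Z^{p'},\qquad Z(0)=0.
\end{equation}
The pair $(\eta,\zeta):=-\partial_d(t,Z)$ satisfies $\eta(0)<0$, $\zeta(0)=0$ and
\begin{equation}\label{lin}
\eta'=\alpha Z^{\alpha-1}\zeta,\qquad \zeta'=-h_t\,\eta-\Big(\frac nr+pZ^\alpha\Big)\zeta .
\end{equation}

\begin{lemma}\label{lem:key}
Let $p\ge2$ and assume $(H_3)$. Then $\zeta>0$ in $(0,\rho(d))$. If $\rho(d)<\infty$, then also $\liminf_{r\uparrow\rho(d)}\zeta(r)>0$.
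\end{lemma}

\begin{proof}
As a function of $t$, we have $\chi=(e^th_t)^{-p/(2p-1)}$. Logarithmic differentiation gives
\begin{equation}\label{chi}
h_t\chi+(h_t\chi)_t=-\frac1{p'}h_t\chi_t .
\end{equation}
With $\tau=e^{pt}$, we have $\chi_{tt}-p\chi_t=p^2\tau^2\,d^2\chi/d\tau^2$. So $(H_3)$ says that $\chi_t\le0$ and $\chi_{tt}-p\chi_t\ge0$, the latter inequality being strict on a dense set. Define
\[
\bar\zeta:=Z\,h_t\,\chi>0,\qquad \bar\eta:=h\chi+\frac1{p'}Z^{p'}\chi_t .
\]
By \eqref{Z} and \eqref{chi},
\[
\bar\zeta'+\Big(\frac nr+pZ^\alpha\Big)\bar\zeta=(-h+Z^{p'})h_t\chi+Z^{p'}(h_t\chi)_t=-h_t\bar\eta .
\]
Moreover $\bar\eta'=Z^\alpha\big[h_t\chi+(h+Z')\chi_t+Z^{p'}\chi_{tt}/p'\big]$. Using \eqref{Z} again, we get $\bar\eta'=\alpha Z^{\alpha-1}\bar\zeta+Z^\alpha\mathcal R$, where
\[
\mathcal R:=(1-\alpha)h_t\chi+\frac1{p'}Z^{p'}(\chi_{tt}-p\chi_t)-\frac nrZ\chi_t .
\]
Since $\alpha\le1$, all three terms are nonnegative, and $\mathcal R>0$ on a dense subset of $(0,\rho(d))$. The function $W:=r^nu^p(\bar\eta\zeta-\eta\bar\zeta)$ satisfies $W(0)=0$ and, by \eqref{lin},
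\begin{equation}\label{W}
W'=r^nu^pZ^\alpha\mathcal R\,\zeta,\qquad \Big(\frac{\zeta}{\bar\zeta}\Big)'=\frac{h_t\,W}{r^nu^p\,\bar\zeta^2}.
\end{equation}

Near $r=0$ we have $(r^nu^p\zeta)'=-r^nu^ph_t\eta>0$, so $\zeta>0$ there. As long as $\zeta>0$, \eqref{W} shows that $W$ is positive and increasing, and that $\zeta/\bar\zeta$ is increasing. Hence $\zeta$ does not vanish in $(0,\rho(d))$.

If $\rho=\rho(d)<\infty$, then $Z'(\rho)<0$, so $\bar\zeta$ is comparable to $\rho-r$ near $\rho$. By \eqref{W}, $(\zeta/\bar\zeta)'\ge c(\rho-r)^{-2}$ there. Integrating, we find that $\zeta$ stays away from zero.
\end{proof}

\begin{proposition}\label{prop:mon}
Let $p\ge2$ and assume $(H_3)$. If $d_1<d_2<u_0$ and $\rho(d_1)<\infty$, then $\rho(d_2)<\rho(d_1)$.
\end{proposition}

\begin{proof}
Let $\bar R:=\min_{[d_1,d_2]}\rho<\infty$. For $r<\bar R$ and $d\in[d_1,d_2)$,
\[
Z_d(r)-Z_{d_2}(r)=\int_d^{d_2}\zeta_s(r)\,ds .
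\]
Let $r\uparrow\bar R$. Lemma \ref{lem:key} and Fatou's lemma give $Z_d(\bar R)>Z_{d_2}(\bar R)\ge0$, so $\rho(d)>\bar R$. Thus the minimum is attained only at $d_2$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:un}]
By Lemma \ref{lem:shoot} and Proposition \ref{prop:mon}, there is at most one monotone solution. Since $f'(u_0)=u_0^{p-1}\Gamma'(u_0)>0$, the existence statements follow from Theorem \ref{thm:ex}.

It remains to prove nonexistence for $p=2$. Suppose that $\rho(d_1)=R$. As $d\uparrow u_0$, $\rho(d)$ decreases to some $R_0<R$. The functions $(u_d-u_0)/(d-u_0)$ converge in $C^1([0,R])$ to the radial solution of $-\Delta\psi=f'(u_0)\psi$ with $\psi(0)=1$. We obtain $\psi(R_0)\le0$ and $\psi'(R_0)=0$. So $R_0>0$, and $f'(u_0)$ is a nonzero radial Neumann eigenvalue in $B_{R_0}$. Therefore $f'(u_0)\ge\lambda_2R_0^{-2}>\lambda_2R^{-2}$.
\end{proof}

\section{The threshold exponent in the case $1<p<2$}\label{sec4}

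In the rest of the paper $1<p<2$, so that $\alpha>1$, and $g(u)=u^{q-1}$. We put $a:=q-p>0$, $y:=u^a$ and $y_0:=d^a$. System \eqref{Z} becomes
\begin{equation}\label{Zy}
y'=aZ^\alpha y,\qquad Z'+\frac nrZ+(p-1)Z^{p'}=1-y .
\end{equation}
In particular $Z\le(1-y_0)r/N$. If $\rho(d)<\infty$, then $y(\rho(d))>1$, and integrating the first equation gives
\begin{equation}\label{lower}
a\,\rho(d)^{p'}>p'N^\alpha\,\frac{|\log y_0|}{(1-y_0)^\alpha}\ge p'N^\alpha .
\end{equation}
Hence $\rho(d)\to\infty$ both as $d\to0$ and as $d\to1$.

\begin{lemma}\label{lem:sub}
Let $\underline Z\in C^1([0,R])\cap C^2((0,R))$ be positive in $(0,R)$ and zero at $0$ and $R$. Suppose that
\[
\underline y:=1-\underline Z'-\frac nr\underline Z-(p-1)\underline Z^{p'}
\]
is positive on $[0,R]$, and that $\underline y'<a\underline Z^\alpha\underline y$ in $(0,R)$. Then $\rho(d)\le R$ for some $d\in(0,1)$.
\end{lemma}

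\begin{proof}
Suppose that $\rho>R$ on $(0,1)$, and let $S$ be the set of those $d$ for which $Z_d\ge\underline Z$ on $[0,R]$. This set is closed in $(0,1)$. It contains no $d$ close to $1$, since $Z_d\le(1-y_0)R/N$. The difference $D:=Z_d-\underline Z$ satisfies
\begin{equation}\label{D}
(\mu D)'=\mu(\underline y-y),\qquad \mu(r):=r^n\exp\int_0^rc,
\end{equation}
for some bounded function $c$. For small $d$ we have $y\le y_0\exp(aR(R/N)^\alpha)<\min\underline y$, so $d\in S$.

We show that $S$ is open, which is a contradiction. If $d\in S$, then $y/\underline y$ is strictly increasing. Since $D\ge0$, \eqref{D} forces $y(0)<\underline y(0)$. So $\mu D$ first increases, and then possibly decreases. As $D(R)>0$, it follows that $D>0$ on $(0,R]$. For nearby values of $d$, we still have $y<\underline y$ on a fixed interval $[0,r_1]$, hence $D>0$ on $(0,r_1]$. On $[r_1,R]$, $D>0$ by continuity.
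\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:th}]
Let $Q$ be the set of exponents $q>p$ for which \eqref{P} has a monotone solution. By \eqref{lower} and the continuity of $\rho$, we have $q\in Q$ if and only if $\min\rho\le R$. If $\min\rho<R$, there are at least two solutions.

\emph{Step 1: $Q\neq\emptyset$.} Take $\underline Z:=\varepsilon r(R^{p'}-r^{p'})^2$, with $\varepsilon$ so small that $\underline y>0$. Near $0$, $\underline y$ is a $C^1$ function of $r^{p'}$, so $\underline y'=O(r^\alpha)$. At the other end, $\underline y'(R)=-\underline Z''(R)<0$. Hence $\underline y'/(\underline Z^\alpha\underline y)$ is bounded from above, and Lemma \ref{lem:sub} applies for large $a$.

\emph{Step 2: $q_*:=\inf Q$ belongs to $Q$.} By \eqref{lower}, $q_*>p$, and as $q\to q_*$ in $Q$ the initial values $d$ stay in a compact subset of $(0,1)$. The joint continuity of $\rho$ gives $q_*\in Q$. Then \eqref{lower} gives the stated bound on $q_*$.

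\emph{Step 3: two solutions for $q>q_*$.} Let $(y_*,Z_*)$ correspond to a solution with $a_*=q_*-p$. For $\lambda>1$, set $\underline Z(r):=\lambda^{p-1}Z_*(\lambda r)$ on $[0,R/\lambda]$. Then
\[
\underline y=\lambda^py_*(\lambda r)-(\lambda^p-1),\qquad \underline y'=a_*\underline Z^\alpha\lambda^py_*(\lambda r).
\]
Since $a>a_*$ and $y_*\ge y_*(0)>0$, Lemma \ref{lem:sub} applies on $[0,R/\lambda]$ for $\lambda$ close to $1$. Thus $\min\rho<R$.
\end{proof}

\section{Exact multiplicity in large balls}\label{sec5}

Let $N\ge2$, $p^*:=Np/(N-p)$ and $m_\infty:=\alpha(N-p)$. Let $r_0=r_0(d)\le\infty$ be the radius at which $u_d$ reaches $1$. If $r_0=\infty$, then $u_d\to1$, since otherwise \eqref{ode} would give $P\ge cr$. On $(0,r_0)$ we set
\[
v:=1-u,\qquad m:=\frac{ru'}{v},\qquad w:=-\frac{rf(u)}{P},\qquad K(u):=\frac{(u-1)f'(u)}{f(u)},
\]
with $K(1)=1$. Variables of this kind are standard for Emden--Fowler equations, see \cite{BVG}. Denoting by a dot the derivative in $x=\log r$, we have
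\begin{equation}\label{LV}
\dot m=m(m+\alpha w-m_\infty),\qquad \dot w=w(N-w-Km),\qquad \dot v=-mv,
\end{equation}
and $(m,w)\to(0,N)$ as $r\to0$. If $r_0<\infty$, then $m\to\infty$ at $r_0$. Conversely, once $m>m_\infty$, the function $m$ increases and blows up. Hence
\begin{equation}\label{blow}
\rho(d)<\infty\iff r_0(d)<\infty\iff m>m_\infty\text{ somewhere}.
\end{equation}
We shall use the Poho\v zaev-type function
\[
\mathcal P:=r^nvP\Lambda,\qquad \Lambda:=\frac m{m_\infty}+\frac wN-1 .
\]
Direct differentiation gives
\begin{equation}\label{poh}
\mathcal P(0)=0,\qquad \mathcal P'=\frac1Nr^Nu'|f(u)|\,\big(p^*-1-K(u)\big),
\end{equation}
and $\mathcal P(r_0)=r_0^N(u')^p/m_\infty>0$ if $r_0<\infty$.

\begin{lemma}\label{lem:K}
We have $K>p-1$ on $[1,\infty)$. If $p+q\ge3$, then $K'>0$ on $(0,1)$. In this case, if $r_0<\infty$, then $\Lambda>0$ and $\dot m>0$ on $(0,r_0)$.
\end{lemma}

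\begin{proof}
We have $K=\frac{u-1}{u}\big(p-1+\frac{a}{1-u^{-a}}\big)$. For $u>1$, the inequality $1-u^{-a}\le a(u-1)$ gives $K\ge(p-1)(1-1/u)+1/u>p-1$. For $u<1$,
\[
u^2K'=p-1-\frac{ay}{(1-y)^2}\big[1-y-a(1-u)\big].
\]
If $a\ge1$, the bracket is nonpositive. If $a<1$, we use $p+q\ge3$ in the form $2(p-1)\ge1-a$, and get
\[
2(1-y)^2u^2K'\ge G(y):=(1-a)(1-y)^2-2ay\big(1-y-a+ay^{1/a}\big).
\]
Now $G(1)=G'(1)=0$ and $G''=2(1+a)(1-y^{1/a-1})>0$ on $(0,1)$, so $G>0$ there.

It follows from \eqref{poh} that $\mathcal P'$ can only change sign from positive to negative. Since $\mathcal P(r_0)>0$, we get $\Lambda>0$. Finally,
\begin{equation}\label{mdot}
\dot m=m\Big(m_\infty\Lambda+\frac{\alpha p}{N}w\Big)>0.\qedhere
\end{equation}
\end{proof}

The pair $(\xi,\pi):=\partial_d(u,P)$ solves
\[
\xi'=\alpha P^{\alpha-1}\pi,\qquad (r^n\pi)'=-r^nf'(u)\xi,\qquad \xi(0)=1,\quad\pi(0)=0.
\]
Since $\alpha>1$, the system for $(u,P)$ is of class $C^1$ across $P=0$. Therefore $\rho$ is of class $C^1$ where it is finite, and
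\begin{equation}\label{rhoprime}
\rho'(d)=\frac{\pi(\rho)}{f(u(\rho))}.
\end{equation}
We consider three Wronskians, all vanishing at $r=0$:
\begin{align*}
W_0&:=r^n(\xi P'-\pi u'), & W_0'&=nr^{n-2}P\xi,\\
W_1&:=rW_0+(p-1)r^n\xi P, & W_1'&=-pr^nf(u)\xi,\\
W_2&:=r^n\big((p-1)\xi P-\pi(u-1)\big), & W_2'&=r^nf(u)(K-p+1)\xi .
\end{align*}

\begin{lemma}\label{lem:left}
There is $d_0>0$ such that $\rho<\infty$ and $\rho'<0$ on $(0,d_0]$.
\end{lemma}

\begin{proof}
Fix $\bar u\in(0,1)$ with $f'<0$ on $(0,\bar u]$. Let $d\to0$ along any sequence, and define $\bar r$ by $u_d(\bar r)=\bar u$. Since $Z\le r/N$, we have $\bar r\to\infty$. On $(0,\bar r]$, both $\xi$ and $\pi$ are positive, so $\xi$ is increasing. Moreover $P\le C\min\{r,1\}$, by \eqref{ode} and \eqref{energy}. Hence
\begin{equation}\label{small}
0<W_0(\bar r)\le C\,\xi(\bar r)\int_0^{\bar r}r^{n-2}\min\{r,1\}\,dr=o(\bar r^{\,n})\,\xi(\bar r).
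\end{equation}
On $[1,\bar r]$ we have $Z'\ge1-\bar u^a-nZ-(p-1)Z^{p'}$, so $P(\bar r)$ stays away from zero.

Up to a subsequence, $(u,P)(\bar r+\cdot)$ converges to a solution $(U,\Pi)$ of $U'=\phi_{p'}(\Pi)$, $\Pi'=-f(U)$, with $U(0)=\bar u$ and $\Pi(0)>0$. The function $\Pi$ has a first positive zero $\tau$, at which $U>1$ and $\Pi'<0$. By \eqref{small}, $(\xi,\pi)(\bar r)/\xi(\bar r)\to(U',\Pi')(0)/U'(0)$. Since $(U',\Pi')$ solves the limiting linearized system,
\[
\frac{(\xi,\pi)(\bar r+\cdot)}{\xi(\bar r)}\to\frac{(U',\Pi')}{U'(0)}\quad\text{uniformly in a neighborhood of }[0,\tau].
\]
So $\rho(d)-\bar r\to\tau$, and eventually $\pi(\rho(d))<0$. We conclude by \eqref{rhoprime}.
\end{proof}

\begin{lemma}\label{lem:right}
Let $p+q\ge3$ and $\rho(d)<\infty$. If $\xi$ vanishes in $(0,r_0)$, then $\rho'(d)>0$.
\end{lemma}

\begin{proof}
Let $r_1$ be the first zero of $\xi$, and set $\beta:=m(r_1)$ and $W:=W_1+\beta W_2$. Then
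\[
W'=r^nf(u)\xi\,\big[\beta(K-p+1)-p\big],
\]
and $W=-r^n\pi\,(ru'+\beta(u-1))$ at the zeros of $\xi$. In particular $W(0)=W(r_1)=0$, so the bracket vanishes somewhere in $(0,r_1)$. By Lemma \ref{lem:K}, it is positive on $[r_1,r_0]$. Hence $W$ increases after $r_1$, as long as $\xi<0$ and $r<r_0$.

At a second zero of $\xi$ in $(r_1,r_0]$ we would have $\pi>0$ and, since $m$ is increasing, $ru'+\beta(u-1)>0$. This would give $W<0$, which is impossible. Therefore $\xi(r_0)<0$ and $W(r_0)>0$. It follows that $W_2(r_0)<0$ and $W_1(r_0)>0$.

Beyond $r_0$, and as long as $\xi<0$, $W_1$ increases and $W_2$ decreases, by Lemma \ref{lem:K}. At a first zero of $\xi$ in $(r_0,\rho)$ we would have $W_1=-r^N\pi u'<0$, so there is none. Thus $0>W_2(\rho)=-\rho^n\pi(\rho)(u(\rho)-1)$, and \eqref{rhoprime} gives the claim.
\end{proof}

\begin{lemma}\label{lem:long}
Let $p+q\ge3$. There is $R_1$ such that $\rho'(d)>0$ whenever $d\ge d_0$ and $R_1\le\rho(d)<\infty$.
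\end{lemma}

\begin{proof}
Let $d_j\to d\in[d_0,1]$, with $\rho(d_j)$ finite and tending to infinity. By Lemma \ref{lem:right}, it suffices to show that $\xi_{d_j}$ vanishes in $(0,r_0(d_j))$ for large $j$.

\emph{Case $d=1$.} For large $j$ we have $K>p-1$ on $[d_j,1]$. If $\xi>0$ on $(0,r_0)$, then $W_2'<0$ there. This contradicts $W_2(r_0)=(p-1)r_0^n\xi P\ge0$.

\emph{Case $d<1$.} Here $\rho(d)=r_0(d)=\infty$ and $r_0(d_j)\to\infty$. Along $u_d$ we have $\Lambda\ge0$, by Lemma \ref{lem:K} and continuity, and $m\le m_\infty$, by \eqref{blow}. By \eqref{mdot}, $m$ is increasing and $\int^\infty(\Lambda+w)\,dx<\infty$. Hence $m\to m_\infty$. Since $1+m_\infty=\alpha n$, this gives $u'=r^{-\alpha n+o(1)}$, so that $r^n(u')^p\to0$.

If $\xi_d\ge0$ on $(0,\infty)$, then $W_0\ge c>0$ for $r\ge1$, and
\[
\Big(\frac{\xi_d}{u_d'}\Big)'=-\frac{\alpha W_0}{r^n(u_d')^p}\to-\infty,
\]
which is absurd. So $\xi_d$ is negative somewhere, and the same is true of $\xi_{d_j}$ for large $j$.
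\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:big}(i)]
Let $R>\max\{R_1,\rho(d_0)\}$. By Lemma \ref{lem:left} and \eqref{lower}, the equation $\rho(d)=R$ has exactly one root in $(0,d_0)$ and at least one in $(d_0,1)$. By Lemma \ref{lem:long}, $\rho'>0$ at every root in $(d_0,1)$. Since $\rho$ is continuous, there is only one such root.
\end{proof}

\section{Arbitrarily many monotone solutions}\label{sec6}

Fix $N\in\{3,4,5\}$ and $q\in(p_c,3-p_c)$. We let $p$ range in an interval $[p_c,p_c+\delta_0]$, so short that $p<q$, $p+q<3$ and $p/(2-p)<N$ on it. Taylor's formula gives
\begin{equation}\label{Kexp}
K(1-v)=1+\frac{3-p-q}{2}\,v+O(v^2).
\end{equation}
When $v=0$, the first two equations of \eqref{LV} have the equilibrium
\[
m_0:=\frac p{2-p},\qquad w_0:=N-m_0 .
\]
Note that $1<m_0<m_\infty$, and that $2m_0\ge N$, with equality only for $p=p_c$. Put $\gamma:=(p-1)(w_0+1)$ and
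\[
H(m,w):=m^\gamma w^{w_0}\Big[1-\frac{\gamma}{m_0}(m-m_0)-(w-w_0)\Big].
\]
The set $\{H>0\}$ is a bounded triangle containing $(m_0,w_0)$.

\begin{lemma}\label{lem:H}
There are $C_0>0$ and $\bar d<1$, independent of $p$, with the following properties. Along $u_d$, for $d\in[\bar d,1)$, we have $K>1$ and $w\le N$, the function $\mathcal L:=H^++C_0v$ is nonincreasing, and
\begin{equation}\label{Lbound}
\mathcal L\le C_0(1-d)<H(m_0,w_0).
\end{equation}
If moreover $p>p_c$ and $\rho(d)=\infty$, then $\mathcal L\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Write $\tilde m=m-m_0$ and $\tilde w=w-w_0$, so that
\[
\frac{\dot m}{m}=\tilde m+\alpha\tilde w,\qquad \frac{\dot w}{w}=-\tilde m-\tilde w-(K-1)m .
\]
If $K=1$, then $-m^{-\gamma}w^{-w_0}\dot H$ equals
\[
\big[(\gamma-w_0)\tilde m+\tilde w\big]\Big[\frac\gamma{m_0}\tilde m+\tilde w\Big]+\frac\gamma{m_0}\tilde m(\tilde m+\alpha\tilde w)-\tilde w(\tilde m+\tilde w).
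\]
The terms in $\tilde w^2$ cancel. So do those in $\tilde m\tilde w$, because $w_0+1=\alpha\gamma$ and $(1+\alpha)/m_0=\alpha-1$. Therefore, for general $K$,
\begin{equation}\label{Hdot}
\dot H=-\kappa\,m^\gamma w^{w_0}(m-m_0)^2-(K-1)\,mw\,\partial_wH,
\end{equation}
where $\kappa:=\gamma(\gamma-w_0+1)/m_0=\gamma(2-p)(2m_0-N)/m_0\ge0$.

In the triangle, $w\partial_wH$ is bounded. By \eqref{Kexp}, the last term of \eqref{Hdot} is thus at most $C_0mv=-C_0\dot v$ there. So $\mathcal L$ is nonincreasing, and it tends to $C_0(1-d)$ as $r\to0$. We choose $\bar d$ so close to $1$ that \eqref{Lbound} holds and $K>1$ on $[\bar d,1)$. Then $f$ is increasing on $[\bar d,1]$, and \eqref{ode} gives $w\le N$.

The following observation will be used three times.
\begin{itemize}
\item[$(*)$] If $(m,w)$ stays in a compact subset of $(0,\infty)^2$ for large $x$, and $\int^\infty(m-m_0)^2dx<\infty$, then $(m,w)\to(m_0,w_0)$.
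\end{itemize}
Indeed, $\dot m$ and $\ddot m$ are bounded. So $m\to m_0$ and $\dot m\to0$, and then $w\to w_0$.

Let now $p>p_c$ and $\rho(d)=\infty$, so that $\kappa>0$ and $v\to0$. If $H^+$ had a positive limit, integrating \eqref{Hdot} would show that $(*)$ applies. This contradicts \eqref{Lbound}.
\end{proof}

By \eqref{Lbound}, the orbit never meets $(m_0,w_0)$. Hence $\dot m=\alpha m_0(w-w_0)\ne0$ whenever $m=m_0$. We call \emph{upward crossing} a radius at which $m=m_0$ and $\dot m>0$, and we let $\mathcal N(d)$ be the number of upward crossings of $u_d$. Each crossing persists under small changes of $d$ and $p$.

\begin{lemma}\label{lem:crit}
If $p=p_c$, then $\mathcal N(\bar d)=\infty$.
\end{lemma}

\begin{proof}
Here $p^*-1=1<K$. By \eqref{poh}, $\mathcal P$ is negative and decreasing. Hence $r_0=\infty$, $m\le m_\infty$, and $r^nvP\ge-\mathcal P\ge c>0$ for $r\ge1$. Put $V:=r^{m_0}v$. Since $pm_0=N-p$ and $(2-p)m_0=p$,
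\[
r^nvP=V^pm^{p-1},\qquad w\,m^{p-1}=V^{2-p}\,\frac{|f(u)|}{v}.
\]
The second identity bounds $V$ from above. For $r\ge1$, the first one then bounds $m$ and $V$ from below by positive constants, and the second one does the same for $w$.

If there were only finitely many upward crossings, $m-m_0$ would eventually have constant sign. As $\dot V/V=m_0-m$, we would get $\int^\infty|m-m_0|\,dx<\infty$. Then $(*)$ would contradict \eqref{Lbound}.
\end{proof}

\begin{lemma}\label{lem:last}
Fix $p>p_c$. There is $\varepsilon>0$ such that, if $d\in[\bar d,1)$ and $\mathcal L\le\varepsilon$ at an upward crossing of $u_d$, then this crossing is the last one and $\rho(d)<\infty$.
\end{lemma}

\begin{proof}
We regard \eqref{LV} as a smooth autonomous system for $(m,w,v)$. Consider an orbit starting from the compact set
\[
\Sigma:=\{(m_0,w,0):\ w_0+1\le w\le N\}.
\]
Along it $v\equiv0$ and $K\equiv1$, while initially $H\le0$ and $\dot m>0$. By \eqref{Hdot}, $H$ is negative and nonincreasing at all later times. On $\{m=m_0,\ H<0\}$ we have $\dot m>0$, so $m$ never returns to $m_0$.

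Suppose that $m\le m_\infty$ forever. Since $w\le N$ and eventually $H\le-c<0$, the orbit stays in a compact subset of $(0,\infty)^2$. By \eqref{Hdot} and $(*)$, it converges to $(m_0,w_0)$, where $H>0$. This is impossible.

So every orbit from $\Sigma$ enters $\{m>m_\infty\}$ in finite time, without returning to $m=m_0$. By compactness and continuous dependence, the same holds for all initial points $(m_0,w,v)$ close enough to $\Sigma$. At an upward crossing we have $w_0<w\le N$. If also $\mathcal L\le\varepsilon$ with $\varepsilon$ small, the crossing is such a point. We conclude by \eqref{blow}.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:big}(ii)]
By Lemma \ref{lem:crit}, there is $\delta\in(0,\delta_0]$ such that $\mathcal N(\bar d)\ge k+1$ for $p_c<p<p_c+\delta$. Fix such a $p$, and let $\mathcal D:=\{d\in(0,1):\rho(d)<\infty\}$, an open set. We describe $\mathcal N$ near a point $d\in[\bar d,1)$.

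If $d\in\mathcal D$, choose $\bar r$ with $m(\bar r)>m_\infty$. Nearby solutions have the same finite number of upward crossings before $\bar r$, and none afterwards. So $\mathcal N$ is constant near $d$.

If $d\notin\mathcal D$, Lemma \ref{lem:H} provides $\bar r$ with $\mathcal L(\bar r)<\varepsilon$ and $m(\bar r)\neq m_0$. For $d'$ close to $d$ these two conditions persist, and the number of upward crossings before $\bar r$ is unchanged. By Lemma \ref{lem:last}, $u_d$ has no upward crossing after $\bar r$. The same lemma shows that either $\mathcal N(d')=\mathcal N(d)$, or $\mathcal N(d')=\mathcal N(d)+1$ and $d'\in\mathcal D$.

Finally, $\mathcal N(d)\le1$ for $d$ close to $1$, by \eqref{Lbound} and Lemma \ref{lem:last}. For $i=2,\dots,k+1$, let
\[
d_i:=\sup\{d\in[\bar d,1):\ \mathcal N(d)\ge i\}<1.
\]
Since crossings persist, $\mathcal N(d_i)<i$. On the other hand, there are points $d'$ arbitrarily close to $d_i$ with $\mathcal N(d')\ge i$. By the local description above, they satisfy $\mathcal N(d')=i$ and $d'\in\mathcal D$.

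Thus $\mathcal N$ takes at least $k$ values on $\mathcal D\cap[\bar d,1)$, where it is locally constant. So $\mathcal D$ has at least $k$ connected components. By Lemma \ref{lem:shoot} and \eqref{lower}, $\rho$ tends to infinity at both ends of each component. For all large $R$, each of these $k$ components therefore contains two roots of $\rho(d)=R$.
\end{proof}

\end{document}
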